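\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DCH}{\mathcal{D}_{\mathrm{CH}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\muac}{\mu_{\mathrm{ac}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Lipschitz metric without periodicity or decay]{Lipschitz metric for the Camassa--Holm equation without periodicity or decay}
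\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Camassa--Holm equation $u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0$ for initial data with energy at most $M$ on every interval of length one. Neither periodicity nor any behavior at infinity is assumed. We prove that there is a unique global conservative solution and that its local energy never exceeds $CM$. The flow is Lipschitz continuous in an explicit metric, the Hausdorff distance between the graphs of $(u,p,p_x)$, where $p$ is the pressure. The Lipschitz constant is at most $C_Me^{C\sqrt M\abs t}$, and the order $\sqrt M\abs t$ of the exponent is optimal. With respect to the $L^2$ norm of $u$ and the bounded Lipschitz norm of the energy, both taken uniformly locally, the flow is H\"older continuous with optimal exponent $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH}
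\begin{equation}\label{eq:CH}
u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
is an integrable model for shallow water waves whose solutions can break in finite time. Grunert, Holden, and Raynaud \cite{GHR} proved that its periodic conservative flow is Lipschitz continuous in a suitable metric. The purpose of this paper is to remove the periodicity, to replace their metric by an explicit one, and to determine how the Lipschitz constant grows.

When a wave breaks, $u$ stays continuous, but the energy density $u^2+u_x^2$ may concentrate on a null set. In a symmetric collision of a peakon and an antipeakon, for instance, $u$ vanishes identically at the collision time and all the energy sits at one point. Conservative solutions \cite{BC,HR} therefore carry the energy as a separate unknown, a measure $\mu$, and solve
\begin{equation}\label{eq:sys}
u_t+uu_x+p_x=0,\qquad \mu_t+(u\mu)_x=(u^3-2pu)_x,
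\end{equation}
where
\begin{equation}\label{eq:p}
p=\tfrac12K*(u^2+\mu),\qquad K(x)=\tfrac12e^{-\abs x}.
\end{equation}
We work in the set $\D=\bigcup_{M>0}\D^M$, where $\D^M$ consists of the pairs with
\begin{equation}\label{eq:DM}
u\in H^1_\loc(\Real),\qquad \mu\ge(u^2+u_x^2)\,dx,\qquad \sup_{x\in\Real}\mu([x,x+1))\le M .
\end{equation}
The CH equation corresponds to the case $\muac=(u^2+u_x^2)\,dx$. Allowing an inequality costs nothing and includes the two-component CH system, see \cite{EK}.

Several Lipschitz metrics are known. In the periodic case, Bressan and Fonte \cite{BF} minimize a transportation cost over a class of maps. The metric of \cite{GHR} is an infimum, over finite chains of states and over relabelings, of $W^{1,1}$-type distances in Lagrangian coordinates. It depends on the energy bound $M$, and the main theorem of \cite{GHR} gives an unspecified Lipschitz constant $C(M,T)$ on $[0,T]$. That construction was carried over to finite energy on the line in \cite{GHRline} and to the periodic two-component system in \cite{GHR2CH}. The result closest to ours is due to Carrillo, Grunert, and Holden \cite{CGH}. They obtain, for finite energy on the line, an estimate with a factor $e^{\mathcal O(1)t}$ in a metric that involves no infimum and is built on the quadratic Wasserstein distance.

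All these results rely on a conserved total energy, or energy per period. Beyond that setting, global solutions have been constructed for data with limits at $\pm\infty$ in \cite{GHRasym}, and by Eckhardt and Kostenko \cite{EK} for data that decay exponentially at one end and satisfy a boundedness condition at the other. It is pointed out in \cite{EK} that the method used there does not allow one to drop the decay at both ends. Uniqueness is proved in \cite{BF} for periodic solutions and by Bressan, Chen, and Zhang \cite{BCZ} for solutions in $H^1(\Real)$; see also \cite{GH} for the Hunter--Saxton equation. For general data in $\D$ we know of no earlier result even on global existence.

Our metric $d_\D$ is the Hausdorff distance in $\Real^4$ between the curves
\[
x\mapsto(x,u(x),p(x),p_x(x)),
\]
with the jumps of $p_x$ filled in. It is defined on all of $\D$ and does not depend on $M$. The main theorem, Theorem \ref{th:main}, says that every element of $\D$ gives rise to a unique global conservative solution, that the solution operators $T_t$ map $\D^M$ into $\D^{CM}$ for all $t\in\Real$, and that on $\D^M$
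\begin{equation}\label{eq:intro}
d_\D(T_t(u,\mu),T_t(\tilde u,\tilde\mu))\le C_Me^{C\sqrt M\abs t}\,d_\D((u,\mu),(\tilde u,\tilde\mu)).
\end{equation}
Here and below, $C$ denotes absolute constants and $C_M$ constants that depend only on $M$. The same growth holds in a scale of weighted $L^r$ distances, $1\le r\le\infty$.

On periodic data $T_t$ is the flow of \cite{GHR}, and to our knowledge \eqref{eq:intro} and the following complements are new in that case too. The exponent in \eqref{eq:intro} cannot be replaced by $c\sqrt M\abs t$ with $c<1/3$ (Proposition \ref{prop:sharp}). The flow is H\"older continuous with exponent $1/2$, and with no larger exponent, for the $L^2$ norm of $u$ plus the bounded Lipschitz norm of $\mu$ (Theorem \ref{th:holder}). Finally, convergence in the metric of \cite{GHR} is shown there to imply uniform convergence of $u$ and weak-$*$ convergence of $\mu$. For $d_\D$ the converse holds as well (Proposition \ref{prop:top}).

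Let us describe the proof and the origin of its ingredients. In Section \ref{sec:lag} we solve the Lagrangian system of Holden and Raynaud \cite{HR} in a space of bounded functions. As a substitute for the conserved energy we use an idea of \cite{EK}: the spectral gap of the Lax operator around zero is conserved and controls a local energy. We implement it without spectral theory, by propagating bounded solutions of a Riccati equation along characteristics. This is why no decay is needed.

In Sections \ref{sec:euler} and \ref{sec:label} we return to Eulerian variables and, after a rescaling, label the points of the curve by $\eta=x-p_x$. In this labeling every conservative solution satisfies a transport system in which both the speed and the unknowns are Lipschitz, with bounds that are insensitive to wave breaking. Labels based on the cumulative energy are used in \cite{HR,BCZ}. The plan of deriving a transport system that includes $p$ among the unknowns, and of estimating it in $L^2$, comes from \cite{CGH}, as do the identities of Lemma \ref{lem:pt}. The label in \cite{CGH} is $2p_x+2\mu((-\infty,x))$, which requires finite energy. Ours stays within bounded distance of $x$, so the nonlocal terms are dominated by convolutions, and the stability estimate of Section \ref{sec:lip} follows from Young's inequality. Section \ref{sec:top} compares the metric with norms.

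The choice of metric can be illustrated by the simpler Hunter--Saxton equation $u_t+uu_x+q=0$, where $q=\frac14(\mu((x,\infty))-\mu((-\infty,x)))$, cf.~\cite{CGHHS}. There $q$ is constant along characteristics, so the graph of $(u,q)$ is moved by the linear map
\[
(x,u,q)\mapsto(x+tu-\tfrac12t^2q,\ u-tq,\ q).
\]
This map can make a graph vertical, which is what happens at wave breaking, but it distorts Hausdorff distances by at most its norm. The Hausdorff distance between completed graphs is a classical tool in approximation theory \cite{Sendov}.

\section{Global solutions in Lagrangian coordinates}\label{sec:lag}

Let $E=W^{1,\infty}(\Real)\times W^{1,\infty}(\Real)\times L^\infty(\Real)$. We consider triples $X=(y,U,h)$ with $(y-\id,U,h)\in E$. Formally, $y$ is the characteristic, $U=u\circ y$, and $h=(u_x^2\circ y)y_\xi$. Set
\begin{align*}
P(\xi)&=\frac14\int_\Real e^{-\sign(\xi-\theta)(y(\xi)-y(\theta))}(2U^2y_\xi+h)(\theta)\,d\theta,\\
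Q(\xi)&=-\frac14\int_\Real\sign(\xi-\theta)e^{-\sign(\xi-\theta)(y(\xi)-y(\theta))}(2U^2y_\xi+h)(\theta)\,d\theta,
\end{align*}
and abbreviate
\[
a=y_\xi,\qquad b=U_\xi,\qquad V=U^2-P.
\]
Then $P_\xi=Qa$ and $Q_\xi=-\frac12h-Va$. The system of \cite{HR,GHR}, written with $h$ in place of the energy density $\nu=U^2a+h$, is
\begin{equation}\label{eq:lag}
y_t=U,\qquad U_t=-Q,\qquad h_t=2Vb.
\end{equation}
It implies
\begin{equation}\label{eq:lin}
a_t=b,\qquad b_t=\tfrac12h+Va,\qquad h_t=2Vb.
\end{equation}

With $\zeta=y-\id$, the contribution of $\theta<\xi$ to $4P$ and to $-4Q$ is $e^{-\zeta}$ times the convolution of $e^{\zeta}(2U^2a+h)$ with $e^{-\xi}1_{\xi>0}$. This convolution maps $L^\infty$ boundedly into $W^{1,\infty}$, and the contribution of $\theta>\xi$ is similar. Hence $P$ and $Q$ are Lipschitz maps from bounded sets of $E$ into $W^{1,\infty}$. By Picard's theorem, \eqref{eq:lag} has a unique local solution of class $C^1$ in $E$, which continues as long as its norm stays bounded.

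\begin{definition}
The set $\F$ consists of all $X=(y,U,h)$ with $(y-\id,U,h)\in E$ such that, almost everywhere,
\[
a\ge0,\qquad h\ge0,\qquad a+h>0,\qquad b^2\le ah.
\]
\end{definition}

\begin{lemma}\label{lem:cone}
A solution of \eqref{eq:lag} that starts in $\F$ remains in $\F$, and $ah-b^2$ does not depend on $t$. For almost every $t$ we have $a(t,\cdot)>0$ almost everywhere.
\end{lemma}

\begin{proof}
Since $V$ is continuous, \eqref{eq:lin} can be solved as a linear ordinary differential equation for almost every fixed $\xi$. It gives $(ah-b^2)_t=0$, and the vector $(a,b,h)$ never vanishes. The conditions $b^2\le ah$ and $a+h=0$ would force $(a,b,h)=0$. Thus $a+h$ stays positive, and $a,h\ge0$. At a zero of $t\mapsto a(t,\xi)$ we have $a_t=b=0$ and $a_{tt}=h/2>0$. The zeros are therefore isolated, and Fubini's theorem gives the last claim.
\end{proof}

For $X\in\F$ the function $y$ is nondecreasing and onto, so
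\begin{equation}\label{eq:one}
\int_{-\infty}^\xi e^{y(\theta)-y(\xi)}a(\theta)\,d\theta=\int_\xi^\infty e^{y(\xi)-y(\theta)}a(\theta)\,d\theta=1.
\end{equation}
Given a real number $z\ne0$, put
\[
\Lambda(k)=k^2a+2kzb+z^2h,
\]
which is nonnegative for all real $k$, and consider the Riccati equation
\begin{equation}\label{eq:ric}
w_\xi=(\tfrac14-zU)a-\Lambda(w).
\end{equation}
Formally, $w=(f_x/f-zu_x)\circ y$, where $f$ is a positive solution of the spectral problem $-f_{xx}+\frac14f=z(u-u_{xx})f$ of \cite{CH}. We will not use this interpretation.

\begin{lemma}\label{lem:ric}
Let $X\in\F$ and $z\neq0$.

\textup{(i)} If $z^2\norm P_{L^\infty}\le2^{-10}$, then \eqref{eq:ric} has a solution in $W^{1,\infty}(\Real)$.

\textup{(ii)} Every solution $w\in W^{1,\infty}(\Real)$ of \eqref{eq:ric} satisfies $\abs w\le\frac12-zU$.

\textup{(iii)} If such solutions exist for both $z$ and $-z$, then $\abs{zU}\le\frac12$ and $z^2P\le4$.
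\end{lemma}

\begin{proof}
(i) Write $\langle f\rangle(\xi)=\int_{-\infty}^\xi e^{y(\theta)-y(\xi)}f(\theta)\,d\theta$. The function $w=\frac12+v$ is a solution in $W^{1,\infty}$ if $v\in L^\infty$ satisfies
\begin{equation}\label{eq:fix}
v=-\big\langle(zU+v^2)a+z(1+2v)b+z^2h\big\rangle .
\end{equation}
We have $\langle a\rangle=1$ and $z^2\langle U^2a+h\rangle\le4z^2P\le2^{-8}$. By the Cauchy--Schwarz inequality, $\langle\abs{zU}a\rangle\le\frac1{16}$ and $\langle\abs{zb}\rangle\le\frac1{16}$. On the ball $\norm v_{L^\infty}\le\frac14$, the right-hand side of \eqref{eq:fix} is therefore bounded by $\frac1{16}+\frac1{16}+\frac3{32}+\frac1{256}<\frac14$, and its Lipschitz constant is at most $\frac12+\frac18$. So there is a fixed point.

(ii) Since $\Lambda(w\pm\frac12)=\Lambda(w)+(\frac14\pm w)a\pm zb$, equation \eqref{eq:ric} gives
\[
\big(e^y(\tfrac12-w-zU)\big)_\xi=e^y\Lambda(w-\tfrac12),\qquad
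\big(e^{-y}(\tfrac12+w-zU)\big)_\xi=-e^{-y}\Lambda(w+\tfrac12).
\]
As $w$ and $U$ are bounded, integration yields
\begin{equation}\label{eq:pos}
\begin{aligned}
(\tfrac12-w-zU)(\xi)&=\int_{-\infty}^\xi e^{y(\theta)-y(\xi)}\Lambda(w-\tfrac12)(\theta)\,d\theta,\\
(\tfrac12+w-zU)(\xi)&=\int_\xi^\infty e^{y(\xi)-y(\theta)}\Lambda(w+\tfrac12)(\theta)\,d\theta .
\end{aligned}
\end{equation}
Both integrals are nonnegative, which proves (ii).

(iii) By (ii) for $z$ and $-z$ we get $\abs{zU}\le\frac12$, and then $\abs w\le1$. For every $k$,
\[
z^2h=2\Lambda(k)+2k^2a-\Lambda(2k)\le2\Lambda(k)+2k^2a.
\]
Take $k=w-\frac12$ for $\theta<\xi$ and $k=w+\frac12$ for $\theta>\xi$, so that $\abs k\le\frac32$. Then \eqref{eq:one} and \eqref{eq:pos} give
\[
z^2\int_\Real e^{-\abs{y(\xi)-y(\theta)}}h(\theta)\,d\theta\le2(1-2zU(\xi))+9\le13 .
\]
The same integral with $2U^2a$ in place of $h$ is at most $1$. Hence $4z^2P\le14$.
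\end{proof}

\begin{theorem}\label{th:global}
For initial data in $\F$, the solution of \eqref{eq:lag} exists for all $t\in\Real$, and
\begin{equation}\label{eq:unif}
\norm{P(t)}_{L^\infty}\le2^{12}\norm{P(0)}_{L^\infty}.
\end{equation}
\end{theorem}

\begin{proof}
Let $I$ be the maximal interval of existence, and let $z\ne0$ satisfy $z^2\norm{P(0)}_{L^\infty}\le2^{-10}$. Take $w(0)$ from Lemma \ref{lem:ric}~(i), and solve the ordinary differential equation
\[
w_t=\frac m{2z}-zV,\qquad\text{where } m=w^2-\tfrac14+zU,
\]
in $W^{1,\infty}(\Real)$. The defect in \eqref{eq:ric} is $D=w_\xi+ma+2zwb+z^2h$. From \eqref{eq:lag}, \eqref{eq:lin}, and $V_\xi=2Ub-Qa$ we compute
\begin{align*}
w_{\xi t}&=\tfrac wz\,w_\xi+(\tfrac12-2zU)b+zQa,\\
(ma)_t&=\big(\tfrac wz\,m-2zwV-zQ\big)a+mb,\\
(2zwb)_t&=(m-2z^2V)b+zwh+2zwVa,\\
(z^2h)_t&=2z^2Vb .
\end{align*}
Since $\frac12-2zU+2m=2w^2$, the sum of these identities is $D_t=\frac wzD$. Thus $D=0$, that is, $w(t)$ solves \eqref{eq:ric} for as long as it exists. Lemma \ref{lem:ric}~(ii) and \eqref{eq:ric} then bound $\norm{w(t)}_{W^{1,\infty}}$ on compact subsets of $I$, so $w$ exists on all of $I$.

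The same applies to $-z$. By Lemma \ref{lem:ric}~(iii), $\abs{zU}\le\frac12$ and $z^2P\le4$ on $I$, and \eqref{eq:unif} follows by taking $\abs z$ as large as allowed. In particular $U$ and $V$ are bounded. By \eqref{eq:lag} and \eqref{eq:lin}, the norm of the solution in $E$ grows at most exponentially, and $I=\Real$.
\end{proof}

\section{From Lagrangian to Eulerian coordinates}\label{sec:euler}

\begin{definition}
The set $\D^M$ consists of the pairs $(u,\mu)$, with $\mu$ a Radon measure, that satisfy \eqref{eq:DM}, and $\D=\bigcup_{M>0}\D^M$. We denote by $\DCH$ the subset of $\D$ where $\muac=(u^2+u_x^2)\,dx$.
\end{definition}

For $(u,\mu)\in\D$, the function $u$ is bounded, and $p$, given by \eqref{eq:p}, is bounded and Lipschitz with
\begin{equation}\label{eq:pxx}
p_{xx}=p-\tfrac12u^2-\tfrac12\mu .
\end{equation}
Thus $p_x$ has one-sided limits and $p_x(x+)\le p_x(x-)$. Moreover,
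\begin{equation}\label{eq:pbounds}
\abs{p_x(x\pm)}\le p(x),\qquad u^2\le2p,\qquad
\tfrac12\norm p_{L^\infty}\le\sup_x\mu([x,x+1))\le7\norm p_{L^\infty}.
\end{equation}
The first and last of these are read off from \eqref{eq:p}. The second follows from $u^2=K*u^2-K'*(2uu_x)\le K*(2u^2+u_x^2)$.

The system \eqref{eq:sys} is invariant under the scaling
\begin{equation}\label{eq:scale}
(u,\mu)(t)\mapsto(\lambda^{-1}u,\lambda^{-2}\mu)(t/\lambda),\qquad\lambda\ne0,
\end{equation}
which divides $p$ by $\lambda^2$. We call $(u,\mu)\in\D$ \emph{normalized} if $\norm p_{L^\infty}\le\frac12$. For a normalized pair, the function $G(x)=x-p_x(x)$ satisfies, in the sense of measures,
\begin{equation}\label{eq:Gx}
G_x=1-p+\tfrac12u^2+\tfrac12\mu\ge\tfrac12(1+\mu).
\end{equation}

\begin{definition}\label{def:label}
Let $(u,\mu)$ be normalized. For $\eta\in\Real$, let $y(\eta)$ be the unique $x$ with $G(x-)\le\eta\le G(x+)$, and set
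\[
U=u\circ y,\qquad P=p\circ y,\qquad Q=y-\id,\qquad Z=(U,P,Q).
\]
We call $\eta$ the canonical label.
\end{definition}

We have $y_\#(d\eta)=G_x$ and $Q(\eta)\in[p_x(y(\eta)+),p_x(y(\eta)-)]$. For $\eta<\eta'$, \eqref{eq:Gx} gives $\int_{y(\eta)}^{y(\eta')}(1+u_x^2)\,dx\le2(\eta'-\eta)$. Together with \eqref{eq:pbounds} and the Cauchy--Schwarz inequality, this shows that $y$ and $Z$ are Lipschitz and
\begin{equation}\label{eq:Zbounds}
\abs U\le1,\qquad\abs Q\le P\le\tfrac12,\qquad0\le y_\eta\le2,\qquad U_\eta^2\le2y_\eta,\qquad P_\eta^2\le2y_\eta .
\end{equation}

We use the following standard facts about a nondecreasing Lipschitz map $y$ of $\Real$ onto $\Real$. First, $y_\#(y_\xi\,d\xi)=dx$. Second, $(f\circ y)_\xi=(f_x\circ y)y_\xi$ almost everywhere for $f\in W^{1,1}_\loc$, where the product is read as zero if $y_\xi=0$. Third, for $\nu\in L^\infty$, the absolutely continuous part of $y_\#(\nu\,d\xi)$ is $y_\#(1_{\{y_\xi>0\}}\nu\,d\xi)$, and its density at $y(\xi)$ is $\nu(\xi)/y_\xi(\xi)$.

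\begin{lemma}\label{lem:M}
For $X\in\F$, the formulas
\[
u(y(\xi))=U(\xi),\qquad\mu=y_\#\big((U^2a+h)\,d\xi\big)
\]
define an element $\M(X)$ of $\D$, with $P=p\circ y$ and $Qa=(p_x\circ y)a$. It belongs to $\DCH$ if and only if $ah=b^2$ almost everywhere. The map $\M\colon\F\to\D$ is onto.
\end{lemma}

\begin{proof}
For $\xi<\xi'$ we have $\abs{U(\xi')-U(\xi)}^2\le(y(\xi')-y(\xi))\int_\xi^{\xi'}h$. Hence $u$ is well defined and, by F.~Riesz's criterion, lies in $H^1_\loc$. The density of $\muac-(u^2+u_x^2)\,dx$ at $y(\xi)$ is $(ah-b^2)/a^2$ where $a>0$, while $ah=b^2=0$ where $a=0$. The local energy is bounded because $y-\id$ is bounded. A change of variables gives $P=p\circ y$, and differentiation gives the formula for $Qa$.

To prove surjectivity we may assume, after the scaling $(y,U,h)\mapsto(y,\lambda U,\lambda^2h)$, that $(u,\mu)$ is normalized. Take $y,U,P$ from Definition \ref{def:label} and let $h=2-2(1-P+U^2)a$. By \eqref{eq:Gx},
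\[
y_\#\big((U^2a+h)\,d\eta\big)=2G_x-(2-2p+u^2)=\mu .
\]
Where $a>0$, the inequality $\mu\ge(u^2+u_x^2)\,dx$ therefore gives $ah\ge b^2$. Where $a=0$, we have $b=0$ and $h=2$. Thus $(y,U,h)\in\F$.
\end{proof}

\begin{definition}\label{def:sol}
A conservative solution on an interval $I$ is a map $t\mapsto(u,\mu)(t)$ from $I$ to $\D$ such that

\textup{(i)} each compact subset of $I$ is mapped into some $\D^M$;

\textup{(ii)} $u$ is continuous on $I\times\Real$, and $t\mapsto\int\phi\,d\mu(t)$ is continuous for $\phi\in C_c(\Real)$;

\textup{(iii)} \eqref{eq:sys} holds in the sense of distributions in the interior of $I\times\Real$.
\end{definition}

\begin{theorem}\label{th:exist}
Let $X(t)$ solve \eqref{eq:lag} with $X(0)\in\F$. Then $(u,\mu)(t)=\M(X(t))$ is a conservative solution on $\Real$, and $\mu(t)$ is absolutely continuous for almost every $t$. If $(u,\mu)(0)\in\DCH$, then $(u,\mu)(t)\in\DCH$ for all $t$, and $u$ is a weak solution of \eqref{eq:CH}.
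\end{theorem}

\begin{proof}
Properties (i) and (ii) follow from the continuity of $t\mapsto(y-\id,U,h)$ in $E$. By \eqref{eq:lag}, the function $\nu=U^2a+h$ satisfies $\nu_t=(U^3-2PU)_\xi$. For $\phi\in C_c^\infty(\Real)$ we obtain
\begin{align*}
\frac d{dt}\int\phi u\,dx&=\frac d{dt}\int\phi(y)Ua\,d\xi=\int\big(\phi(y)_\xi U^2+\phi(y)(Ub-Qa)\big)\,d\xi\\
&=-\int\phi(y)(Ub+Qa)\,d\xi=-\int\phi\,(uu_x+p_x)\,dx,\\
\frac d{dt}\int\phi\,d\mu&=\int\phi'(y)\big(U\nu-(U^3-2PU)a\big)\,d\xi\\
&=\int\phi'u\,d\mu-\int\phi'(u^3-2pu)\,dx .
\end{align*}
This proves (iii). The remaining claims follow from Lemmas \ref{lem:cone} and \ref{lem:M}. In particular, for data in $\DCH$ we have $p=K*(u^2+\frac12u_x^2)$ for almost every $t$, so the first equation in \eqref{eq:sys} is the weak form of \eqref{eq:CH}.
\end{proof}

\section{Evolution in the canonical labeling}\label{sec:label}

In this section we use only Definition \ref{def:sol}, and do not assume that the solution comes from \eqref{eq:lag}. For $(u,\mu)\in\D$ let
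\[
s=K*\big(\tfrac23u^3-2pu-u_xp_x\big),\qquad\alpha=u+\tfrac23u^3-2pu-s .
\]
The functions $s$, $s_x$, and $\alpha$ are bounded and continuous in $x$. For a normalized pair they are bounded by an absolute constant, and we put
\[
A=\alpha\circ y,\qquad R=s_x\circ y .
\]

\begin{lemma}\label{lem:pt}
Every conservative solution satisfies, with $G=x-p_x$ and in the sense of distributions,
\begin{equation}\label{eq:pt}
p_t+up_x=s_x,\qquad G_t+uG_x=\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, $u$ is locally $H^1$ in $(t,x)$, so $(\frac12u^2)_t=-(\frac13u^3)_x-up_x$. By \eqref{eq:pxx},
\[
-\tfrac12u\mu=\tfrac12u^3-pu+(up_x)_x-u_xp_x.
\]
Therefore
\begin{align*}
(1-\partial_x^2)p_t&=-up_x+\big(\tfrac16u^3-pu-\tfrac12u\mu\big)_x\\
&=-(1-\partial_x^2)(up_x)+\big(\tfrac23u^3-2pu-u_xp_x\big)_x .
\end{align*}
This says that $1-\partial_x^2$ annihilates $p_t+up_x-s_x$. After integration against a test function of $t$, the latter is a bounded function of $x$, and so it vanishes. Differentiating the first identity in \eqref{eq:pt} gives $p_{xt}+up_{xx}=s-\frac23u^3+2pu$, which is the second.
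\end{proof}

\begin{proposition}\label{prop:transport}
If a conservative solution is normalized at all times in $I$, then $Z$ is Lipschitz on $I\times\Real$ and, almost everywhere,
\begin{equation}\label{eq:transport}
Z_t+AZ_\eta=(-Q,\ R,\ U-A).
\end{equation}
\end{proposition}

\begin{proof}
Let $(f,g)$ be one of the pairs $(x,u)$, $(u,-p_x)$, $(p,s_x)$. Then
\[
f_t+uf_x=g,\qquad\abs g\le C,\qquad\abs{f_x}\le2G_x,
\]
and $f_x$ is bounded by $C$ in $L^2$ of every unit interval. We change variables by means of a commutator argument in the manner of \cite{DL}.

Let $\rho_\epsi\ge0$ be a standard even mollifier supported in $[-\epsi,\epsi]$, with $\epsi\le\frac12$, and write $f^\epsi=\rho_\epsi*f$ for convolution in $x$. The functions $f^\epsi$ and $G^\epsi$ are continuous, and by the equations they satisfy they are Lipschitz in $(t,x)$. Since $G^\epsi_x\ge\frac12$, the map $(t,x)\mapsto(t,G^\epsi(t,x))$ is bi-Lipschitz. Denote its inverse by $(t,y_\epsi(t,\eta))$, and let $F_\epsi(t,\eta)=f^\epsi(t,y_\epsi(t,\eta))$. The chain rule and \eqref{eq:pt} give, almost everywhere,
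\begin{equation}\label{eq:Feps}
\partial_\eta F_\epsi=\frac{f^\epsi_x}{G^\epsi_x},\qquad
\partial_tF_\epsi+\alpha^\epsi\,\partial_\eta F_\epsi=g^\epsi+\mathcal E_\epsi .
\end{equation}
Here all functions of $x$ are evaluated at $x=y_\epsi(t,\eta)$, and
\[
\mathcal E_\epsi(x)=\int\rho_\epsi(x-x')\big(\bar u(x)-u(x')\big)f_x(x')\,dx',\qquad\bar u=\frac{(uG_x)^\epsi}{G^\epsi_x}.
\]
Because $G_x$ is a positive measure, $\bar u(x)$ is an average of $u$ over $J=[x-\epsi,x+\epsi]$. Hence
\[
\abs{\mathcal E_\epsi(x)}\le\sqrt{2\epsi}\,\norm{u_x}_{L^2(J)}\norm{\rho_\epsi}_{L^2}\norm{f_x}_{L^2(J)}\le C\norm{u_x}_{L^2(J)}.
\]
The monotonicity of $G$ gives $\abs{y_\epsi-y}\le\epsi$. Thus the error term in \eqref{eq:Feps} is uniformly bounded and tends to zero at every $(t,\eta)$.

Since $\abs{\partial_\eta F_\epsi}\le2$, the functions $F_\epsi$ are Lipschitz in $(t,\eta)$, uniformly in $\epsi$. They converge pointwise to $f\circ y$, so their derivatives converge weak-$*$ in $L^\infty$. By continuity in $x$, the functions $\alpha^\epsi$, $u^\epsi$, $s_x^\epsi$, evaluated at $y_\epsi$, converge boundedly and pointwise to $A$, $U$, $R$. The function $p_x$ may jump, but the definition of $y_\epsi$ gives the exact identity
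\[
p_x^\epsi(t,y_\epsi(t,\eta))=y_\epsi(t,\eta)-\eta,
\]
whose right-hand side tends to $Q$. In the limit, \eqref{eq:Feps} becomes
\[
y_t+Ay_\eta=U,\qquad U_t+AU_\eta=-Q,\qquad P_t+AP_\eta=R.
\]
As $Q=y-\id$, this is \eqref{eq:transport}.
\end{proof}

From now on, a tilde marks the quantities that belong to a second pair $(\tilde u,\tilde\mu)$, and we write $\Delta=\abs{Z-\tilde Z}$. Note that $\abs{y-\tilde y}=\abs{Q-\tilde Q}\le\Delta$.

\begin{lemma}\label{lem:AR}
For normalized pairs we have $\abs A+\abs{A_\eta}\le C$ and
\begin{equation}\label{eq:AR}
\abs{A-\tilde A}+\abs{R-\tilde R}\le C(\Delta+K*\Delta).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $A=U+\frac23U^3-2PU-s\circ y$ and \eqref{eq:Zbounds}. Since $Q=p_x\circ y$ wherever $y_\eta>0$, a change of variables gives $s\circ y=\frac12(S_++S_-)$ and $R=\frac12(S_+-S_-)$, with
\[
S_\pm(\eta)=\int_{\pm(\theta-\eta)>0}e^{-\abs{\eta-\theta}}e^{\pm(Q(\eta)-Q(\theta))}\big((\tfrac23U^3-2PU)y_\eta-QU_\eta\big)(\theta)\,d\theta .
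\]
It suffices to estimate $S_\pm-\tilde S_\pm$, and the two signs are handled alike. Fix $\eta$. Then $S_-(\eta)$ is a sum of two integrals $\int_{-\infty}^\eta e^{\theta-\eta}\Phi B_\theta\,d\theta$, where $B$ is $y$ or $U$, and $\Phi(\theta)$ is a fixed smooth function of $Q(\eta)$ and $Z(\theta)$. By \eqref{eq:Zbounds},
\[
\abs{B_\theta}+\abs{\tilde\Phi}+\abs{\tilde\Phi_\theta}\le C,\qquad\abs{\Phi-\tilde\Phi}(\theta)\le C(\Delta(\eta)+\Delta(\theta)),\qquad\abs{B-\tilde B}\le\Delta .
\]
An integration by parts gives
\begin{multline*}
\int_{-\infty}^\eta e^{\theta-\eta}(\Phi B_\theta-\tilde\Phi\tilde B_\theta)\,d\theta=\big(\tilde\Phi(B-\tilde B)\big)(\eta)\\
+\int_{-\infty}^\eta e^{\theta-\eta}\big((\Phi-\tilde\Phi)B_\theta-(\tilde\Phi+\tilde\Phi_\theta)(B-\tilde B)\big)\,d\theta,
\end{multline*}
and every term on the right is bounded by $C(\Delta+K*\Delta)(\eta)$.
\end{proof}

\section{Lipschitz metric for the group $T_t$}\label{sec:lip}

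\begin{definition}
The completed graph of $(u,\mu)\in\D$ is the closed set
\[
\Gamma(u,\mu)=\{(x,u(x),p(x),q)\in\Real^4\mid x\in\Real,\ p_x(x+)\le q\le p_x(x-)\}.
\]
We define $d_\D((u,\mu),(\tilde u,\tilde\mu))$ as the Hausdorff distance between $\Gamma(u,\mu)$ and $\Gamma(\tilde u,\tilde\mu)$ in Euclidean $\Real^4$.
\end{definition}

Comparing points with the same $x$, we see that
\begin{equation}\label{eq:dsup}
d_\D((u,\mu),(\tilde u,\tilde\mu))\le\norm{u-\tilde u}_{L^\infty}+\norm{p-\tilde p}_{L^\infty}+\norm{p_x-\tilde p_x}_{L^\infty}<\infty .
\end{equation}
By \eqref{eq:pxx}, the graph determines $(u,\mu)$. Hence $d_\D$ is a metric on $\D$.

\begin{lemma}\label{lem:haus}
For normalized pairs,
\[
C^{-1}\norm\Delta_{L^\infty}\le d_\D((u,\mu),(\tilde u,\tilde\mu))\le\sqrt2\,\norm\Delta_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The map $\gamma=(y,U,P,Q)$ parametrizes $\Gamma(u,\mu)$, which gives the upper bound. For any $\eta$ and $\theta$,
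\[
\abs{\eta-\theta}=\abs{(y-Q)(\eta)-(\tilde y-\tilde Q)(\theta)}\le\sqrt2\,\abs{\gamma(\eta)-\tilde\gamma(\theta)}.
\]
By \eqref{eq:Zbounds} it follows that $\Delta(\eta)\le\abs{\gamma(\eta)-\tilde\gamma(\theta)}+C\abs{\eta-\theta}\le C\abs{\gamma(\eta)-\tilde\gamma(\theta)}$. Now take the infimum over $\theta$.
\end{proof}

By a \emph{weight} we mean a positive function $\varphi$ on $\Real$ with $\varphi(\eta)\le e^{\abs{\eta-\theta}/2}\varphi(\theta)$ for all $\eta,\theta$. Examples are $\varphi=1$ and $\varphi(\eta)=e^{-\abs{\eta-\eta_0}/2}$.

\begin{theorem}\label{th:stab}
Consider two conservative solutions that are normalized at all times in an interval $I\ni0$. For every weight $\varphi$, every $r\in[1,\infty]$, and every $t\in I$,
\begin{equation}\label{eq:stab}
\norm{\varphi\Delta(t)}_{L^r(\Real)}\le e^{C\abs t}\norm{\varphi\Delta(0)}_{L^r(\Real)} .
\end{equation}
\end{theorem}

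\begin{proof}
The functions $\min(\varphi,ne^{-\abs\eta/2})$ are weights that increase to $\varphi$. We may therefore assume that $\varphi\le ne^{-\abs\eta/2}$ for some $n$. By \eqref{eq:transport},
\[
(\partial_t+A\partial_\eta)(Z-\tilde Z)=(\tilde A-A)\tilde Z_\eta+(\tilde Q-Q,\ R-\tilde R,\ U-\tilde U-A+\tilde A).
\]
By \eqref{eq:Zbounds} and Lemma \ref{lem:AR}, the right-hand side is bounded by $C(\Delta+K*\Delta)$. The function $v=\varphi\Delta$ is Lipschitz and decays exponentially in $\eta$, as do its derivatives. Since $\abs{\varphi'}\le\varphi/2$ and $\varphi(\eta)K(\eta-\theta)\le e^{-\abs{\eta-\theta}/2}\varphi(\theta)$, it satisfies
\[
\abs{v_t+Av_\eta}\le C\big(v+e^{-\abs{\,\cdot\,}/2}*v\big)
\]
almost everywhere. For $r<\infty$, multiply by $rv^{r-1}$, integrate by parts, and use the inequalities of H\"older and Young. This gives
\[
\Big|\frac d{dt}\int v^r\,d\eta\Big|\le\big(\norm{A_\eta}_{L^\infty}+Cr\big)\int v^r\,d\eta\le Cr\int v^r\,d\eta .
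\]
Gronwall's lemma proves \eqref{eq:stab} with a constant independent of $r$, and the case $r=\infty$ follows by letting $r\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
For every $(u,\mu)\in\D$ there is a conservative solution $t\mapsto T_t(u,\mu)$ on $\Real$ with initial value $(u,\mu)$, and it is unique on every interval containing $0$. The maps $T_t$ form a group on $\D$, commute with translations, and preserve $\DCH$. There is an absolute constant $C$ such that, for all $M>0$ and $t\in\Real$,
\[
T_t(\D^M)\subset\D^{CM},
\]
and, for all $(u,\mu),(\tilde u,\tilde\mu)\in\D^M$,
\begin{equation}\label{eq:main}
d_\D(T_t(u,\mu),T_t(\tilde u,\tilde\mu))\le C(M+M^{-1})\,e^{C\sqrt M\abs t}\,d_\D((u,\mu),(\tilde u,\tilde\mu)).
\end{equation}
\end{theorem}

\begin{proof}
Existence and the invariance of $\DCH$ follow from Lemma \ref{lem:M} and Theorem \ref{th:exist}. Two solutions on a compact interval are both normalized after the scaling \eqref{eq:scale} with $\lambda$ large. If their initial values agree, they coincide by Theorem \ref{th:stab} and Lemma \ref{lem:haus}. Uniqueness implies the group property and the commutation with translations.

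For data in $\D^M$, \eqref{eq:unif} and \eqref{eq:pbounds} give
\begin{equation}\label{eq:pM}
\norm{p(t)}_{L^\infty}\le2^{13}M\qquad\text{for all }t\in\Real .
\end{equation}
Thus $T_t(\D^M)\subset\D^{CM}$, and the scaling \eqref{eq:scale} with
\begin{equation}\label{eq:lambda}
\lambda=2^7\sqrt M
\end{equation}
makes the solutions normalized at all times. It turns the time $t$ into $\lambda t$. On graphs it acts by the diagonal matrix with entries $1,\lambda^{-1},\lambda^{-2},\lambda^{-2}$, whose condition number is $\max(\lambda^2,\lambda^{-2})$. Hence \eqref{eq:main} follows from Lemma \ref{lem:haus} and Theorem \ref{th:stab} with $\varphi=1$ and $r=\infty$.
\end{proof}

\begin{remark}
\textup{(i)} The $1$-periodic elements of $\DCH$ form the phase space of \cite{GHR}. The semigroup of that paper is obtained by solving \eqref{eq:lag} and applying $\M$, so it is the restriction of $T_t$.

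\textup{(ii)} If $Z$ is computed after the scaling with \eqref{eq:lambda}, then each of the distances $\norm{\varphi(Z-\tilde Z)}_{L^r}$ between solutions starting in $\D^M$ grows at most by the factor $e^{C\sqrt M\abs t}$. When $\mu(\Real)<\infty$, we have $\int\abs Z^2d\eta\le C\int P\,d\eta=C\int p\,G_x<\infty$. The case $\varphi=1$, $r=2$ is therefore an estimate of the type proved in \cite{CGH}, in a distance that is finite without any condition on the moments of $\mu$.
\end{remark}

Next we show that the growth in \eqref{eq:main} does occur. The source of growth is the crest of a peakon, near which perturbations are known to grow in $W^{1,\infty}$, see \cite{MP}.

\begin{proposition}\label{prop:sharp}
Let $M>0$, $t>0$, and $\omega=\frac13\sqrt M$. On the $1$-periodic elements of $\D^M\cap\DCH$, the Lipschitz constant of $T_t$ with respect to $d_\D$ is at least
\[
\frac{\sinh(\omega t)}{16\,\omega(1+\omega)} .
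\]
\end{proposition}

\begin{proof}
Let $B=\omega/\sinh\frac12$ and $c=B\cosh\frac12$. Consider the $1$-periodic peakon
\[
u(\tau,x)=B\cosh(x-c\tau-\tfrac12)\quad\text{for }0\le x-c\tau\le1,\qquad\mu=(u^2+u_x^2)\,dx .
\]
One checks that $u_x^2=u^2-B^2$ and $p=cu-\frac12u^2+\frac12B^2$, and hence that \eqref{eq:sys} holds. We have $u\le c$ and $\abs{u_x}\le\omega$, and the energy per period is $2\omega^2\coth\frac12<M/2$. At the crest $x=c\tau$ we have $u^2-p=\frac12\omega^2$.

For $V\in C([0,t])$, let $\beta[V]$ be the value of $b$ at time $t$ for the solution of \eqref{eq:lin} that starts at $(0,0,1)$. It depends continuously on $V$, and $\beta[\frac12\omega^2]=\sinh(\omega t)/(2\omega)$. Let $\chi$ be the characteristic of $u$ with $\chi(0)=x_0\in(0,\frac12)$. Since $u$ is Lipschitz, $u\le c$, and the crest is a characteristic, we have $0<\chi(\tau)-c\tau\le x_0$ for $\tau\ge0$. Fix $x_0$ so small that
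\begin{equation}\label{eq:beta}
\beta\big[(u^2-p)(\cdot,\chi(\cdot))\big]>\frac{\sinh(\omega t)}{4\omega}.
\end{equation}

For $0<\epsi<M/2$, let $(\tilde u,\tilde\mu)$ be the solution with initial data $\tilde u(0)=u(0)$ and $\tilde\mu(0)=\mu(0)+\epsi\sum_{n\in\mathbb Z}\delta_{x_0+n}$. Let $d(\tau)$ be the distance between the two solutions at time $\tau$. Then $d(0)\le2\epsi$ by \eqref{eq:dsup}. Since $u$ and $p$ are Lipschitz, the definition of $d_\D$ gives
\begin{equation}\label{eq:supd}
\norm{(\tilde u-u)(\tau)}_{L^\infty}\le(1+\omega)d(\tau),\qquad\norm{(\tilde p-p)(\tau)}_{L^\infty}\le C_Md(\tau).
\end{equation}
By \eqref{eq:main}, both tend to zero uniformly on $[0,t]$ as $\epsi\to0$.

Write $(\tilde u,\tilde\mu)=\M(\tilde X)$, where $\tilde X$ solves \eqref{eq:lag}, and let $[\xi_1,\xi_2]=\{\xi\mid\tilde y(0,\xi)=x_0\}$. At time $0$ we have $\tilde a=\tilde b=0$ almost everywhere on this interval, and $\int_{\xi_1}^{\xi_2}\tilde h\,d\xi=\epsi$. As $\epsi\to0$, Gronwall's lemma and \eqref{eq:supd} show that $\tilde y(\tau,\xi)\to\chi(\tau)$ and $\tilde V(\tau,\xi)\to(u^2-p)(\tau,\chi(\tau))$, uniformly in $\tau\in[0,t]$ and $\xi\in[\xi_1,\xi_2]$. Put $x_i=\tilde y(t,\xi_i)$. For small $\epsi$, \eqref{eq:beta} gives
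\[
\tilde u(t,x_2)-\tilde u(t,x_1)=\int_{\xi_1}^{\xi_2}\beta[\tilde V(\cdot,\xi)]\,\tilde h(0,\xi)\,d\xi\ge\epsi\,\frac{\sinh(\omega t)}{4\omega}.
\]
On the other hand $u(t,x_2)\le u(t,x_1)$, because $u(t,\cdot)$ decreases near $\chi(t)$. Thus $\norm{(\tilde u-u)(t)}_{L^\infty}\ge\epsi\sinh(\omega t)/(8\omega)$, and the claim follows from \eqref{eq:supd}.
\end{proof}

\section{The topology on $\D$ and stability in norm}\label{sec:top}

Let $\norm f_{r,\ul}=\sup_x\norm f_{L^r(x,x+1)}$. For a signed measure $\sigma$, let $\norm\sigma_\flat$ be the supremum of $\int\phi\,d\sigma$ over all $1$-Lipschitz functions $\phi$ supported in an interval of length one. We consider the distance
\[
N=N((u,\mu),(\tilde u,\tilde\mu))=\norm{u-\tilde u}_{2,\ul}+\norm{\mu-\tilde\mu}_\flat ,
\]
which comes from a norm. For $1$-periodic pairs, the first term is the norm of $L^2(0,1)$, and the second is equivalent to the bounded Lipschitz norm on the circle. The inequality $\norm f_{L^\infty}^2\le C\norm f_{L^2}\norm f_{H^1}$ on unit intervals shows that
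\begin{equation}\label{eq:interp}
\norm{u-\tilde u}_{L^\infty}\le C_MN^{1/2}\qquad\text{on }\D^M .
\end{equation}

\begin{lemma}\label{lem:N}
For normalized pairs,
\begin{equation}\label{eq:N}
C^{-1}N\le\norm\Delta_{2,\ul}\le CN^{1/2}.
\end{equation}
If moreover $\mu,\tilde\mu\le L\,dx$, then $\norm\Delta_{1,\ul}\le C_LN$, where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Let $J$ be a unit interval, and let $J'$ be the concentric interval of length two. Recall that $\abs{y-\id}\le\frac12$ and $\abs{\tilde y-\id}\le\frac12$.

We start with the first inequality. Let $\phi\in C_c^\infty(J)$ and let $\Phi$ be a primitive of $\phi$. A change of variables and an integration by parts give
\[
\int\phi\,(u-\tilde u)\,dx=\int_{J'}\phi(y)y_\eta(U-\tilde U)\,d\eta-\int_{J'}\big(\Phi(y)-\Phi(\tilde y)\big)\tilde U_\eta\,d\eta .
\]
We have $\abs{\Phi(y)-\Phi(\tilde y)}\le\phi^*(\tilde y)\Delta$, where $\phi^*$ is the uncentered maximal function of $\phi$. Since $y_\eta^2\le2y_\eta$ and $\tilde U_\eta^2\le2\tilde y_\eta$, the right-hand side is at most
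\[
\sqrt2\,\big(\norm\phi_{L^2}+\norm{\phi^*}_{L^2}\big)\norm\Delta_{L^2(J')}
\]
in absolute value. The Hardy--Littlewood maximal theorem yields $\norm{u-\tilde u}_{2,\ul}\le C\norm\Delta_{2,\ul}$. By \eqref{eq:Zbounds}, the same argument applies to $p-\tilde p$. If now $\phi$ is $1$-Lipschitz and supported in $J$, then by \eqref{eq:Gx}
\[
\int\phi\,d(\mu-\tilde\mu)=2\int_{J'}\big(\phi(y)-\phi(\tilde y)\big)\,d\eta+\int_J\phi\,\big(2(p-\tilde p)-(u^2-\tilde u^2)\big)\,dx,
\]
which is at most $C\norm\Delta_{2,\ul}$. This proves the first inequality.

For the second, write $p-\tilde p=\frac12K*\sigma$ with $\sigma=u^2-\tilde u^2+\mu-\tilde\mu$, and note that $\norm\sigma_\flat\le CN$. A partition of unity shows that $\abs{\int\phi\,d\sigma}\le CN$ for every Lipschitz $\phi$ with $\abs\phi+\abs{\phi'}\le Ce^{-\abs{x-x_0}}$ for some $x_0$. This applies to the translates of $K$. It also applies to $\phi=K'*\psi$ when $\abs\psi\le1_J$, since then $\phi'=K*\psi-\psi$. Consequently
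\[
\norm{p-\tilde p}_{L^\infty}+\norm{p_x-\tilde p_x}_{1,\ul}\le CN .
\]
If $x$ lies strictly between $y(\eta)$ and $\tilde y(\eta)$, then $\eta$ lies between $G(x)$ and $\tilde G(x)$. By Fubini's theorem,
\begin{equation}\label{eq:area}
\int_J\abs{y-\tilde y}\,d\eta\le\int_{J'}\abs{G-\tilde G}\,dx=\int_{J'}\abs{p_x-\tilde p_x}\,dx\le CN .
\end{equation}
Furthermore,
\begin{equation}\label{eq:split}
\Delta\le\abs{u-\tilde u}\circ y+\abs{\tilde u\circ y-\tilde u\circ\tilde y}+\norm{p-\tilde p}_{L^\infty}+2\abs{y-\tilde y}.
\end{equation}
Here $\abs{y-\tilde y}\le1$ and $N\le C$, and the second term is at most $C\abs{y-\tilde y}^{1/2}$. With \eqref{eq:interp} we get $\Delta^2\le C(N+\abs{y-\tilde y})$, and \eqref{eq:area} completes the proof of \eqref{eq:N}.

If $\mu,\tilde\mu\le L\,dx$, then $y_\#(d\eta)=G_x\le C_L\,dx$ and $\abs{\tilde u_x}\le\sqrt L$. The last claim follows by integrating \eqref{eq:split} over $J$.
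\end{proof}

\begin{proposition}\label{prop:top}
On $\D^M$ we have
\begin{equation}\label{eq:dN}
C_M^{-1}N\le d_\D\le C_MN^{1/3}.
\end{equation}
If $\mu=(u^2+u_x^2)\,dx$ and $\tilde\mu=(\tilde u^2+\tilde u_x^2)\,dx$, then also
\[
d_\D((u,\mu),(\tilde u,\tilde\mu))\le C_M\big(\norm{u-\tilde u}_{2,\ul}+\norm{u_x-\tilde u_x}_{2,\ul}\big).
\]
For $1$-periodic elements of $\D$, we have $(u_n,\mu_n)\to(u,\mu)$ in $d_\D$ if and only if $u_n\to u$ uniformly and $\mu_n\overset{*}{\rightharpoonup}\mu$.
\end{proposition}

\begin{proof}
For \eqref{eq:dN} we may assume, by scaling, that the pairs are normalized. Then $\Delta$ is bounded and Lipschitz with absolute constants, so $\norm\Delta_{2,\ul}^3\le\norm\Delta_{L^\infty}^3\le C\norm\Delta_{2,\ul}^2$. Now apply Lemmas \ref{lem:haus} and \ref{lem:N}. The second claim follows from \eqref{eq:dsup} and \eqref{eq:p}.

In the periodic case, either kind of convergence keeps the sequence in some $\D^M$; for convergence in $d_\D$ this follows from \eqref{eq:pbounds}. By \eqref{eq:interp} and the Arzel\`a--Ascoli theorem, applied to the test functions, convergence in $N$ is then equivalent to uniform convergence of $u_n$ together with weak-$*$ convergence of $\mu_n$. It remains to use \eqref{eq:dN}.
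\end{proof}

\begin{theorem}\label{th:holder}
For all $M>0$, $t\in\Real$, and $(u,\mu),(\tilde u,\tilde\mu)\in\D^M$,
\begin{equation}\label{eq:holder}
N(T_t(u,\mu),T_t(\tilde u,\tilde\mu))\le C_Me^{C\sqrt M\abs t}\,N((u,\mu),(\tilde u,\tilde\mu))^{1/2}.
\end{equation}
For no $M>0$ and $t\ne0$ is $T_t$ H\"older continuous on $\D^M$, with respect to $N$, with an exponent larger than $1/2$. This remains so if only $1$-periodic data with $\mu=(u^2+u_x^2)\,dx$ are allowed.
\end{theorem}

\begin{proof}
Use the weights $e^{-\abs{\eta-\eta_0}/2}$ in Theorem \ref{th:stab} and take the supremum over $\eta_0$. For solutions that are normalized at all times, this gives
\begin{equation}\label{eq:ul}
\norm{\Delta(t)}_{r,\ul}\le Ce^{C\abs{t-t'}}\norm{\Delta(t')}_{r,\ul},\qquad t,t'\in\Real .
\end{equation}
After the scaling with \eqref{eq:lambda}, the case $r=2$ and \eqref{eq:N} prove \eqref{eq:holder}.

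For the optimality we may assume $t>0$, by \eqref{eq:scale} with $\lambda=-1$. Let $k>0$ and $0<\epsi<\frac12$, and define $1$-periodic data by
\[
u_0(x)=k\max(\epsi-\abs x/\epsi,\,0)\quad\text{for }\abs x\le\tfrac12,\qquad\tilde u_0=-u_0,
\]
and $\mu_0=\tilde\mu_0=(u_0^2+u_{0,x}^2)\,dx$. The energy per period is at most $3k^2$, and we require $3k^2\le\min(M,2^{-14})$. By \eqref{eq:pM}, both solutions are normalized at all times. Let $N(\tau)$ be their distance at time $\tau$. At time $0$ they have the same $p$, and hence the same $y$, so by \eqref{eq:Gx}
\begin{equation}\label{eq:init}
N(0)\le3k\epsi^2,\qquad\norm{\Delta(0)}_{1,\ul}\ge2\int_0^1U\,d\eta\ge\int_0^1u_0u_{0,x}^2\,dx=k^3\epsi .
\end{equation}

We claim that $\mu(t)$ and $\tilde\mu(t)$ have densities bounded independently of $\epsi$. Represent either solution in Lagrangian coordinates, with the initial data from the proof of Lemma \ref{lem:M}. For almost every $\xi$, the initial vector $(a,b,h)$ is a positive multiple of $(1,0,0)$ or of $(\epsi^2/k^2,\pm\epsi/k,1)$. It evolves by \eqref{eq:lin}, where $\abs V\le Ck^2$ by \eqref{eq:pbounds} and \eqref{eq:pM}. For $V=0$, the solutions that start at $(1,0,0)$ and $(0,0,1)$ take the values $(1,0,0)$ and $(t^2/4,t/2,1)$ at time $t$. Both values satisfy the strict inequality $h<5t^{-2}a$. By continuous dependence we can fix $k$, depending on $t$ and $M$, such that $h\le5t^{-2}a$ almost everywhere at time $t$ for all small $\epsi$. Then $\mu(t),\tilde\mu(t)\le(1+5t^{-2})\,dx$, as claimed.

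Now \eqref{eq:init}, \eqref{eq:ul} with $r=1$, and the last part of Lemma \ref{lem:N} give
\[
k^3\epsi\le\norm{\Delta(0)}_{1,\ul}\le Ce^{Ct}\norm{\Delta(t)}_{1,\ul}\le C_tN(t),
\]
with $C_t$ independent of $\epsi$. Since $N(0)\le3k\epsi^2$, letting $\epsi\to0$ excludes every exponent larger than $1/2$.
\end{proof}

\begin{corollary}
If $u_0$ and $u_{0,x}$ are almost periodic in the sense of Bohr and $\mu_0=(u_0^2+u_{0,x}^2)\,dx$, then the conservative solution $u$ is bounded on $\Real^2$, and $u(t,\cdot)$ is almost periodic for every $t$.
\end{corollary}

\begin{proof}
Boundedness follows from \eqref{eq:pM} and \eqref{eq:pbounds}. The translates of $(u_0,\mu_0)$ form a subset of some $\D^M$ that is totally bounded with respect to $N$. Since $T_t$ commutes with translations, \eqref{eq:holder} and \eqref{eq:interp} show that the translates of $u(t,\cdot)$ are totally bounded in $L^\infty$. This is Bochner's criterion for almost periodicity.
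\end{proof}

\end{document}
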